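\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Yd}{\hat{Y}}
\newcommand{\Zd}{\hat{Z}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\Bn}{B_{\rm new}}
\newcommand{\diff}{{\rm d}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}

\title{Special deformation data via Kummer equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

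\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wewers' results on special deformation data:
the lifting property, the local-global principle and rigidity. The
equivariant cotangent complex is replaced by the $p$th power map on
homogeneous functions. The local-global principle is proved in a
corrected form, and its original formulation is shown to be false.
\end{abstract}

\section*{Introduction}

Let $Z\to X$ be a Galois cover of curves in characteristic $p$, with
group $H$ of order prime to $p$. Let $V$ be an $H$-stable
$\FF_p$-space of logarithmic forms $\diff u/u$ on $Z$, of dimension
$s$. The equations $y^p=u$ define a curve $Y$, usually singular, on
which the group scheme $G=\bmu_p^s\rtimes H$ acts with quotient $X$.
Our subject is the functor $\Def(Y,G)$ of equivariant deformations of
$Y$, which Wewers studied in \cite{W}.

The case of most interest is that of a \emph{special} datum $(Z,V)$
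over $X=\PP^1$. Such data describe the bad reduction of three point
covers \cite{special,bad}, and have recently been applied to the
Hurwitz existence problem \cite{SWZ}. The main result of \cite{W} is
that they have three properties.
\begin{itemize}
\item \emph{Lifting.} To deform $Y$ equivariantly is the same as to
  deform $X$ with the branch points of $Y\to X$ (Theorem
  \ref{lifting}).
\item \emph{Local-global principle.} Along a small extension of the
  base ring, the local lifts at the branch points which occur globally
  can be prescribed independently, and they determine the global lift
  (Theorem \ref{locglob}).
\item \emph{Rigidity.} A deformation in characteristic $p$ which stays
  special is trivial. The special data of a given type are finite in
  number and defined over finite fields (Lemma \ref{infrigid} and
  Theorem \ref{rigid}).
\end{itemize}

The proof in \cite{W} develops a version of Illusie's equivariant
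cotangent complex, with its obstruction theory and its behavior under
completion, and then computes hyperext groups. For $s=1$ and forms
without poles, lifting can also be deduced from the \'etaleness of part
of the $p$-torsion of the Jacobian of $Z$; see \cite{special} and
\cite[Remark 4.12]{W}. The later treatment in \cite{Bouw} relies on
\cite{W}. We know of no other proof of the general case.

\medskip
Our proof has two parts. In \S\ref{kummer} we observe that a lift of
$Y$ along a small extension is locally determined by the $p$th powers
of its homogeneous functions. Gluing, and averaging over $H$, then give
the general lifting criterion \cite[Theorem 4.11]{W}. In
\S\ref{special} we compare these $p$th powers for two positions of the
branch points. This one computation yields the local-global principle
and infinitesimal rigidity. Finiteness follows from a partial fraction
expansion. No result of \cite{W} is assumed. The tools we quote are
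standard facts on tame covers, coherent sheaves and the Cartier
operator.

Several ingredients come from earlier work. The sheaf $\M$, the
numerical facts of Lemma \ref{numerics} and the comparison of orders in
Lemma \ref{infrigid} are from \cite{W}, where Kummer equations are also
used to compute tangent maps. Lifting a torsor by lifting its equation
is classical, see e.g.\ \cite{Saidi}. So is the method of lifting an
object first and a group action afterwards, see \cite{ST}. The residue
conditions of \S\ref{rigidity} occur for $s=1$ in \cite[\S2.2]{Bouw},
and our degree count there is in the spirit of \cite[\S2.3]{special}.

\medskip
Lifting and rigidity are proved in the full generality of \cite{W}. The
local-global principle cannot be proved as worded in
\cite[Theorem 5.11]{W}, because two of its assertions are false. The
local-global morphism is in general not injective, and for $s>1$ its
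local images need not have the versal rings stated there. We prove the
principle for all $s$ in the form given above. For $s=1$ we also obtain
the stated versal rings and the tensor product decomposition, with
`isomorphism of functors' replaced by `smooth and bijective on tangent
spaces'. Smoothness is also the form which the principle takes in
\cite{BM}. The appendix, on which no proof depends, contains the
counterexamples. It also shows that the supplement
\cite[Proposition 5.15]{W} holds in general only to first order.
Statement numbers refer to the arXiv version of \cite{W}. We do not
revisit the applications in \cite{bad}.

\section{Lifting Kummer equations}\label{kummer}

In this section $X$ has arbitrary genus. The goal is Theorem
\ref{criterion}. We fix an algebraically closed field $k$ of
characteristic $p>0$, with ring of Witt vectors $W$. The letters $R$
and $R'$ denote Artinian local $W$-algebras with residue field $k$.

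\subsection{The curve $Y$}

A \emph{deformation datum} $(Z,V)$ consists of a Galois cover
$\pi:Z\to X$ of connected smooth projective $k$-curves, with group $H$
of order prime to $p$, and an $H$-stable $\FF_p$-space $V$ of
logarithmic forms on $Z$, with $\dim_{\FF_p}V=\dim_k kV=s<\infty$. Let
$D\subset Z$ be the set of poles of the forms in $V$. The branch points
of $\pi$ are called \emph{tame} branch points, and the points of
$\pi(D)$ are called \emph{wild} branch points. A point may be both.

Put $G=\Spec W[V]\rtimes H$. An action of $G$ on an algebra is a
$V$-grading, together with an action of $H$ which permutes the graded
pieces as it permutes $V$. The curve $Y$ has the same underlying space
as $Z$. Its structure sheaf is the external direct sum
\[
  \Oo_Y=\bigoplus_{\phi\in V}\;
     \{\,f\in\Oo_Z^{1/p}\mid \diff(f^p)=f^p\phi\,\},
\]
with the evident multiplication and action of $G$.

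Let $\xi\in Z$ be a closed point. Choose a basis
$\phi_i=\diff u_i/u_i$ of $V$ in which $\phi_1$ has residue $1$ at
$\xi$ if $\xi\in D$, and all other residues at $\xi$ are $0$. After
multiplying the $u_i$ by $p$th powers, they are units at $\xi$, except
that $u_1$ is a local parameter if $\xi\in D$. Near $\xi$ we then have
$\Oo_Y=\Oo_Z[y_1,\dots,y_s]/(y_i^p-u_i)$, with $y_i$ of degree
$\phi_i$. This is the description of $Y$ used in \cite[\S4.2]{W}.

A \emph{deformation} $Y_R$ is a sheaf $\B=\bigoplus\B_\phi$ of flat
$R$-algebras with $G$-action, together with an equivariant
identification $\B\otimes_Rk=\Oo_Y$. The set of their isomorphism
classes is $\Def(Y,G)(R)$. The summand $\B_0$ is flat, so it defines an
$H$-equivariant deformation $Z_R$ of $Z$. Lift the $y_i$ to homogeneous
sections of $\B$ and put $u_{i,R}=y_i^p\in\B_0$. Near $\xi$ we get
\begin{equation}\label{local}
  \B=\B_0[y_1,\dots,y_s]/(y_i^p-u_{i,R}),
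\end{equation}
since the map from right to left is a map of flat $R$-modules which is
bijective modulo $\m_R$.

At $\xi\in D$ the equation $u_{1,R}=0$ defines a section of $Z_R$. It
does not depend on any choice: by \eqref{local}, its ideal is generated
by $y^p$ for every generator $y$ of every $\B_\phi$ with
$\res_\xi\phi=1$. These sections form an $H$-stable lift $D_R$ of $D$,
the \emph{branch divisor} of $\B$.

\subsection{The tame part}\label{tame}

We use the deformation theory of tame covers in the following form
\cite{GM,tame}. An $H$-equivariant deformation $Z_R$ is a tame cover of
the deformation $X_R=Z_R/H$ of $X$, branched along sections which lift
the tame branch points. Conversely, given a deformation of an open
subset $U\subset X$ together with such sections, the $H$-cover
$\pi^{-1}(U)\to U$ lifts to a tame $H$-cover branched along them,
uniquely up to unique isomorphism.

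Above a wild branch point which is not tame, an $H$-stable lift of $D$
is the preimage of a section of $X_R$. At a point $\xi\in D$ with
stabilizer $H_\xi\ne1$ there is only one stable lift. Indeed, averaging
gives a parameter $z$ on which a generator of $H_\xi$ acts by a root of
unity $\zeta$ with $\zeta-1\in R^\times$, and the section $z=c$ is
stable only for $c=0$. Hence equivariant deformations of $(Z,D)$ are
equivalent to deformations of $X$ marked with all the branch points
$\tau_j$, tame or wild. In particular there is a morphism
\begin{equation}\label{quot}
  \Def(Y,G)\longrightarrow\Def(X;\tau_j).
\end{equation}

\subsection{Power maps}

Let $R'\to R$ be a \emph{small extension}, i.e.\ a surjection whose
kernel is generated by an element $\epsilon\ne0$ with
$\epsilon\m_{R'}=0$. In a flat $R'$-algebra, $\epsilon f$ depends
exactly on the class of $f$ modulo $\m_{R'}$. Since
$p\epsilon=\epsilon^2=0$, we have
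\begin{equation}\label{frob}
  (y+\epsilon f)^p=y^p.
\end{equation}
A \emph{lift} to $R'$ of an object over $R$ includes an identification
of its reduction with that object. Isomorphisms of lifts respect this
identification.

Fix a deformation $Y_R$ with structure sheaf $\B$, and an equivariant
lift $(Z',D')$ of $(Z_R,D_R)$. A \emph{graded lift} over an open subset
of $Z$ is a flat $V$-graded lift $\B'$ of $\B$, with an identification
of lifts $\B'_0=\Oo_{Z'}$ under which its branch divisor is $D'$. No
action of $H$ is required. Isomorphisms of graded lifts are the
identity on $\Oo_{Z'}$. By \eqref{frob}, a graded lift has a well
defined multiplicative \emph{power map}
\[
  P':\B_\phi\longrightarrow\Oo_{Z'}\quad(\phi\in V),\qquad
  P'(y)=(\text{any lift of $y$ to $\B'_\phi$})^p.
\]
Put $\M=\Hom_{\FF_p}(V,\Oo_Z)$. This is a vector bundle on $Z$ with an
action of $H$.

\begin{lem}\label{power}
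Graded lifts exist locally, and they have the following properties.
\begin{enumerate}
\item[(i)] If $\B',\B''$ are graded lifts with power maps $P',P''$,
  there is a unique section $\theta$ of $\M$ such that
  \[
    P''(y)=P'(y)\,(1+\epsilon\,\theta(\phi))
    \qquad\text{for all }\phi\in V,\ y\in\B_\phi.
  \]
  Given $\B'$, every $\theta$ occurs locally. The two lifts are locally
  isomorphic if and only if $\theta=0$.
\item[(ii)] The sheaf of automorphisms of a graded lift is $\M$, a
  section $\eta$ acting in degree $\phi$ as multiplication by
  $1+\epsilon\,\eta(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{local}, graded lifts are locally given by equations
$y_i^p=u_i'$. Here $u_i'$ is any lift of $u_{i,R}$, subject to the
condition that $u_1'$ defines $D'$ if $\xi\in D$. Such lifts exist. Two
choices $u_i',u_i''$ generate the same ideal, and $u_{i,R}$ is not a
zero divisor. Hence $u_i''=u_i'(1+\epsilon\theta_i)$ with unique
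$\theta_i\in\Oo_Z$, which may be arbitrary. Set
$\theta(\phi_i)=\theta_i$. Every homogeneous section has the form
$f\prod y_i^{n_i}$ with $f\in\B_0$, and $P'(f)=P''(f)$. So the formula
in (i) follows by multiplicativity. If $\theta=0$ the two systems of
equations coincide, and the converse is clear.

An automorphism has the form $y_i\mapsto y_i(1+\epsilon\eta_i)$ with
$\eta_i\in\Oo_Z$. By \eqref{frob}, every choice of the $\eta_i$
preserves the equations. This gives (ii).
\end{proof}

\subsection{The lifting criterion}

We shall average over $H$ as follows. If $H$ acts by affine maps on a
nonempty affine space under a $k$-vector space $M$, then the barycenter
of an orbit is a fixed point. It is the only one if $M^H=0$. Similarly,
$H^n(H,M)=0$ for $n>0$. We write $\M^H$ for $(\pi_*\M)^H$, so that
$H^n(X,\M^H)=H^n(Z,\M)^H$.

\begin{thm}\label{criterion}
Assume that $H^0(X,\M^H)=H^1(X,\M^H)=0$. Then $Y_R$ has a
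$G$-equivariant lift over $(Z',D')$, unique up to isomorphism.
Consequently \eqref{quot} is an isomorphism, and $\Def(Y,G)$ is
unobstructed.
\end{thm}

\begin{proof}
We determine in turn the power map, the algebra and the action.

By Lemma \ref{power}(i), the maps which are locally power maps of
graded lifts form an $\M$-torsor on $Z$, with a compatible action of
$H$. Its class lies in $H^1(Z,\M)^H=0$. Its global sections therefore
form a nonempty affine space under $H^0(Z,\M)$, and exactly one of
them, say $P$, is $H$-invariant.

Graded lifts with power map $P$ exist locally, are locally isomorphic,
and have automorphism sheaf $\M$. The obstruction to gluing them lies
in $H^2(Z,\M)$, which is zero because $Z$ is a curve. So the
isomorphism classes of global graded lifts with power map $P$ form a
nonempty affine space under $H^1(Z,\M)$. The group $H$ acts on this
space by transport of structure and fixes exactly one class, say that
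of $\B'$.

Let $E$ be the group of pairs $(h,\tilde h)$, where $h\in H$ and
$\tilde h$ is an automorphism of the ringed space $(Z,\B')$ which acts
as $h$ on $Z'$, on $Y_R$ and on the degrees. Since the class of $\B'$
is fixed, we have an exact sequence
\[
  0\to H^0(Z,\M)\to E\to H\to1.
\]
As $H^2$ and $H^1$ of $H$ with values in the kernel vanish, it has a
splitting, unique up to conjugation by the kernel. A splitting makes
$\B'$ an equivariant lift. Conversely, an equivariant lift has an
invariant power map and an invariant isomorphism class, so it arises
from a splitting. This proves the first assertion.

By induction on the length of $R$, each equivariant deformation
$(Z_R,D_R)$ comes from a deformation $Y_R$, unique up to an isomorphism
over $Z_R$. By \S\ref{tame}, \eqref{quot} is an isomorphism. Finally,
deformations of smooth marked curves are unobstructed.
\end{proof}

\section{Special deformation data}\label{special}

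From now on $X=\PP^1_k$, with coordinate $x$. We recall what it means
for $(Z,V)$ to be special, and prove the three properties listed in the
introduction.

\subsection{The lifting property}

Let $\chi_0:H\to k^\times$ be a character whose values generate
$\FF_{p^s}$. Put $\chi_i=\chi_0^{p^i}$ for $i\in\mathbb Z/s$, and
$\chi=\sum_i\chi_i$. We assume that $(Z,V)$ has \emph{type} $(H,\chi)$,
i.e.\ that $kV$ has a basis $(\omega_i)$ with
$h^*\omega_i=\chi_i(h)\omega_i$ for $h\in H$. For $\tau\in X$ and
$\xi\in Z$ above it, set
\[
  m_\tau=|H_\xi|,\qquad
  \sigma_\tau^{(i)}=\frac{\ord_\xi\omega_i+1}{m_\tau},\qquad
  \nu_\tau=\min_i\,\lfloor\sigma_\tau^{(i)}\rfloor,\qquad
  \alpha_\tau^{(i)}=\sigma_\tau^{(i)}-\nu_\tau\ge0.
\]
A point is \emph{critical} if it is a branch point, or if all forms in
$V$ vanish above it. At every other point $\nu_\tau=1$. We denote the
critical points by $\tau_j$, $j\in B$, and use the index $j$ in place
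of $\tau_j$. The family $(\sigma_j^{(i)})$ is the \emph{signature}.

\begin{defn}[{\cite[Definition 5.5]{W}}]
The datum is \emph{special} if no $\sigma_j^{(i)}$ equals $1$, and if
$B=B_0\sqcup\Bn$ with $|B_0|=3$, where $\nu_j=0$ on $B_0$ and $\nu_j=1$
on $\Bn$.
\end{defn}

Assume that $(Z,V)$ is special, and normalize $x$ so that the points
indexed by $B_0$ are $0,1,\infty$. The other critical points are called
\emph{new}. Consider the $\chi_i$-eigenfunction
\[
  g_i=x(x-1)\,\omega_i/\diff x\;\in k(Z).
\]
Its valuation $\ord_\xi(g_i)/m_\tau$ is $\alpha_\tau^{(i)}$ for
$\tau\ne\infty$, and $\alpha_\infty^{(i)}-1$ for $\tau=\infty$. A
principal divisor has degree zero, so
\begin{equation}\label{sum}
  \sum_{\tau\in X}\alpha_\tau^{(i)}=1.
\end{equation}

\begin{lem}\label{numerics}
\begin{enumerate}
\item[(i)] We have $\alpha_\tau^{(i)}<1$ for all $\tau$. Every critical
  point is a branch point.
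\item[(ii)] The function $N_i=g_i^p/g_{i+1}$ is a polynomial in $x$ of
  degree less than $p$. It vanishes only at critical points, and its
  order at $\tau_j\ne\infty$ is
  $d_j^{(i)}=p\alpha_j^{(i)}-\alpha_j^{(i+1)}$.
\item[(iii)] For $j\in\Bn$, the integer
  $a_j=m_j\min_i\alpha_j^{(i)}$ is prime to $p$, and so is at least one
  of the $d_j^{(i)}$.
\item[(iv)] We have $\M^H\cong\Oo_X(-1)^{\oplus s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $s=1$ the inequality holds by definition. If one term of
\eqref{sum} equals $1$, the others vanish, and $g_i$ has the divisor of
a function in $k(x)$. Then $\chi_i$ is trivial, which forces $s=1$. So
the inequality always holds. If $m_\tau=1$, then $\alpha_\tau^{(i)}$ is
an integer, hence zero. If such a point is critical, then
$\sigma_\tau^{(i)}=\nu_\tau\ne1$. Thus $\sigma_\tau^{(i)}=0$ and the
point is wild.

(ii) The function $N_i$ is $H$-invariant. The numbers
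$d_\tau=p\alpha_\tau^{(i)}-\alpha_\tau^{(i+1)}$ lie strictly between
$-1$ and $p$, and vanish if $m_\tau=1$. The order of $N_i$ is $d_\tau$
at $\tau\ne\infty$ and $d_\infty-(p-1)$ at $\infty$. So the $d_\tau$
are integers in $[0,p-1]$, and (ii) follows.

(iii) All $\alpha_j^{(i)}$ are positive, as $\sigma_j^{(i)}\ne1$.
Choose $i$ with $\alpha_j^{(i+1)}$ minimal. Then $0<d_j^{(i)}<p$ and
$a_j\equiv-m_jd_j^{(i)}\pmod p$.

(iv) A rational section $\theta$ of $\M^H$ is given by
$\theta(\omega_i)=f_ig_i$ with $f_i\in k(x)$. By (i), it is regular at
a finite point exactly when the $f_i$ are, and at $\infty$ exactly when
the $f_i$ vanish there.
\end{proof}

\begin{thm}[Lifting property]\label{lifting}
For a special datum, \eqref{quot} is an isomorphism. The functor
$\Def(Y,G)$ has an effective universal deformation over
$\Rt=W[[\,T_j\mid j\in\Bn\,]]$, with branch points $0,1,\infty$ and
$[\tau_j]+T_j$. Here $[\tau_j]$ is the Teichm\"uller lift.
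\end{thm}

\begin{proof}
Theorem \ref{criterion} applies by Lemma \ref{numerics}(iv). Every
deformation of $(X;\tau_j)$ has a unique coordinate $x$ which puts the
sections indexed by $B_0$ at $0,1,\infty$. Hence $\Rt$ pro-represents
both functors. The universal formal deformation is a compatible system
of finite locally free graded algebras with $H$-action on the schemes
$\PP^1_{\Rt/\m^n}$. It is effective by Grothendieck's existence theorem
\cite[5.1.4]{EGA}, which identifies coherent sheaves on $\PP^1_{\Rt}$
with compatible systems of coherent sheaves on these schemes.
\end{proof}

\subsection{The local-global principle}\label{localglobal}

Let $\Yd_j$ and $\Zd_j$ be the completions of $Y$ and $Z$ along the
fiber over $\tau_j$. Completion defines the \emph{local-global
morphism}
\[
  \Phi:\Def(Y,G)\longrightarrow\prod_{j\in B}\Def(\Yd_j,G).
\]
The presentation \eqref{local} and Lemma \ref{power} hold over $\Zd_j$,
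with the same proofs. The word `locally' can be dropped, since $\Zd_j$
is a finite sum of local schemes.

Let $R'\to R$ be small, and let $\Yd',\Yd''$ be equivariant lifts of a
deformation $\Yd_{j,R}$. There is an equivariant isomorphism of lifts
$\iota:\Oo_{\Zd''}\to\Oo_{\Zd'}$ which respects the branch divisors. To
see this, fix $\xi$ above $\tau_j$ and write the local ring of
$\Zd_{j,R}$ at $\xi$ as $R[[z]]$. Here we take for $z$ an
$H_\xi$-eigenvector if $m_j>1$, and an equation of $D_R$ if $m_j=1$.
The ideal $(z)$ does not depend on this choice. Lift $z$ to parameters
$z',z''$ of the same kind, send $z''$ to $z'$, and extend to the other
points above $\tau_j$ by means of $H$.

Through $\iota$, Lemma \ref{power} attaches to $\Yd',\Yd''$ an element
$\theta$ of $M_j=\Gamma(\Zd_j,\M)^H$. The other choices of $\iota$ are
the maps $(1+\epsilon v)\circ\iota$, where $v$ is an $H$-invariant
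vector field vanishing at $\xi$, i.e.\
$v\in z\,k[[z^{m_j}]]\,\diff/\diff z$. For $y\in\B_\phi$, the reduction
$u$ of $P'(y)$ modulo $\m_{R'}$ satisfies $\diff u=u\phi$. Hence for
any vector field $v$ we have
\begin{equation}\label{shift}
  (1+\epsilon v)\,P'(y)=P'(y)\,(1+\epsilon\langle v,\phi\rangle).
\end{equation}
So $\theta$ is well defined modulo the submodule
$\Theta_j\subset M_j$ of maps $\phi\mapsto\langle v,\phi\rangle$ with
$v\in z\,k[[z^{m_j}]]\,\diff/\diff z$. We denote its class by
\[
  \Delta_j(\Yd',\Yd'')\in M_j/\Theta_j.
\]
These classes are additive for triples of lifts. Moreover,
$\Delta_j(\Yd',\Yd'')=0$ if and only if the two lifts are equivariantly
isomorphic. Indeed, if the class vanishes we can choose $\iota$ with
$\theta=0$. The graded isomorphisms over $\iota$ then form a nonempty
affine space under $\Gamma(\Zd_j,\M)$, and averaging gives an
equivariant one. The converse is clear.

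Let $\kappa$ be the rational section of $\M^H$ given by
\[
  \kappa(\phi)=\phi/\diff x.
\]
At a new point $\kappa$ is regular, because $\sigma_j^{(i)}>1$. It does
not lie in $\Theta_j$, because $\diff/\diff x$ does not vanish at
$\tau_j$.

\begin{prop}\label{key}
Let $Y',Y''$ be equivariant lifts of $Y_R$ to $R'$, with new branch
points related by $\tau_j''=\tau_j'+\epsilon\delta_j$, $\delta_j\in k$.
For suitable choices of $\iota$, their completions differ by $\theta=0$
for $j\in B_0$, and by $\theta=\delta_j\kappa$ for $j\in\Bn$.
\end{prop}

\begin{proof}
Let $U\subset X$ be the complement of the new points. Over $U$ the two
marked curves agree. By \S\ref{tame} there is an equivariant
isomorphism $\iota:\Oo_{Z''}\to\Oo_{Z'}$ over $U$ with $\iota(x)=x$.
Comparing power maps through $\iota$ gives $\theta\in\Gamma(U,\M^H)$.

For $j\in\Bn$, let $U_j$ be a neighborhood of $\tau_j$ containing no
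other critical point. In the same way there is an isomorphism $\iota_j$
over $U_j$ with $\iota_j(x)=x+\epsilon\delta_j$. It gives
$\theta_j\in\Gamma(U_j,\M^H)$. Over $U\cap U_j$ we have
$\iota_j=(1+\epsilon\delta_j\,\diff/\diff x)\circ\iota$, so
\eqref{shift} shows that
\[
  \theta_j=\theta+\delta_j\kappa.
\]
Both $\theta_j$ and $\kappa$ are regular at $\tau_j$. Therefore
$\theta\in H^0(X,\M^H)=0$, and $\theta_j=\delta_j\kappa$.
\end{proof}

Recall that a \emph{hull} of a functor is a smooth morphism to it from
a pro-representable functor which is bijective on tangent spaces
\cite{Schlessinger}. It is also called a minimal versal deformation.

\begin{thm}[Local-global principle]\label{locglob}
Let $R'\to R$ be a small extension and $Y_R$ a deformation. Let $L$ and
$L_j$ be the sets of isomorphism classes of equivariant lifts to $R'$
of $Y_R$ and of $\Yd_{j,R}$. Let $L_j^\dagger\subset L_j$ be the image
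of $L$.
\begin{enumerate}
\item[(i)] The map $L\to\prod_{j\in B}L_j^\dagger$ is bijective. For
  $j\in B_0$ the set $L_j^\dagger$ is a point. For $j\in\Bn$ it is an
  affine line over $k$, parametrized by the lifts of the $j$th branch
  point.
\item[(ii)] Suppose that $s=1$. Then $L_j^\dagger=L_j$, and $\Phi$ is
  smooth and bijective on tangent spaces. The functor $\Def(\Yd_j,G)$
  has a hull with ring $\Rt_j=W$ for $j\in B_0$, and $\Rt_j=W[[t_j]]$
  for $j\in\Bn$. The morphism $\Phi$ induces an isomorphism
  \[
    \widehat{\bigotimes}_{j\in B}\,\Rt_j\;\cong\;\Rt,
    \qquad t_j\equiv T_j \pmod{(p)+\m_{\Rt}^2}.
  \]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{criterion}, $L$ is the set of tuples
$(\tau_j')_{j\in\Bn}$ lifting the new branch points of $Y_R$. By
Proposition \ref{key}, two tuples always have the same image in $L_j$
if $j\in B_0$. If $j\in\Bn$, they have the same image exactly when
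their $j$th entries agree. This proves (i).

Let $s=1$. Then $M_j$ and $\Theta_j$ are free of rank one over
$\hat\Oo_{X,\tau_j}$. The values of their generators on $\omega_0$ have
valuations $\alpha_j^{(0)}$ and $\sigma_j^{(0)}$. So $M_j/\Theta_j$ has
dimension $\nu_j$. It is zero for $j\in B_0$ and spanned by $\kappa$
for $j\in\Bn$. Proposition \ref{key} now gives $L_j^\dagger=L_j$.

Thus $L\to\prod L_j$ is bijective for every small extension and every
$Y_R$. Surjectivity gives the smoothness of $\Phi$, and the case
$k[\epsilon]\to k$ gives the statement on tangent spaces. Next,
restrict the universal deformation to the locus where $T_l=0$ for all
$l\ne j$, write $t_j$ for $T_j$ if $j\in\Bn$, and complete at $\tau_j$.
By (i) and the equality $L_j^\dagger=L_j$, this family induces every
local lift along a small extension exactly once. So it is a hull. By
versality, the completion at $\tau_j$ of the whole universal
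deformation is induced by a map $\Rt_j\to\Rt$. Applying (i) to
$k[\epsilon]\to k$ shows that this map sends $t_j$ to $T_j$ modulo
$(p)+\m_{\Rt}^2$. Hence the images of the $t_j$ are coordinates on
$\Rt$.
\end{proof}

\subsection{Rigidity}\label{rigidity}

Let $R$ be a $k$-algebra and $Y_R$ a deformation. Each $\phi\in V$
lifts to the relative form $\phi_R=\dlog(y^p)$ on $Z_R$, where $y$ is
any local generator of $\B_\phi$. At a point $\xi$ above a new point
$\tau_j$, the least order of a form in $V$ is $m_j+a_j-1$. We call
$Y_R$ \emph{$j$-special} if all $\phi_R$ are divisible by
$z^{m_j+a_j-1}$, with $z$ as in \S\ref{localglobal}. (The definition in
\cite[\S5.4]{W} also asks for unit leading coefficients, which we do
not need.) The trivial deformation is $j$-special for all $j\in\Bn$.
The next lemma contains the converse.

\begin{lem}\label{infrigid}
Suppose that for each $j\in\Bn$, either $Y_R$ is $j$-special or its
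$j$th branch point is the constant $\tau_j$. Then $Y_R$ is trivial.
\end{lem}

\begin{proof}
By induction on the length, $Y_R$ is a lift of a trivial deformation
along a small extension $R\to R/\epsilon R$. Its new branch points are
$\tau_j+\epsilon\delta_j$. By Theorem \ref{lifting} it suffices to show
that $\delta_j=0$ whenever $Y_R$ is $j$-special. Compare $Y_R$ with the
trivial lift. By Proposition \ref{key}, in a suitable parameter $z$ at
$\xi$ we have
\[
  \phi_R=\phi+\epsilon\,\delta_j\,\diff(\phi/\diff x).
\]
Take $\phi$ of order $m_j+a_j-1$. Then $\phi/\diff x$ has order $a_j$,
which is prime to $p$. Its differential has order
$a_j-1<m_j+a_j-1$. Hence $\delta_j=0$.
\end{proof}

We shall use the following properties of the Cartier operator $\C$,
see \cite{Serre}. It is additive, fixes logarithmic forms, and commutes
with separable pullback. It satisfies $\C(f^p\omega)=f\,\C\omega$ and
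$\res\omega=(\res\C\omega)^p$.

\begin{thm}[Rigidity]\label{rigid}
The special deformation data of type $(H,\chi)$ fall into finitely many
isomorphism classes. Each of them has a model over a finite field.
\end{thm}

\begin{proof}
A new point contributes at least $1/|H|$ to \eqref{sum}, and every
$\sigma_j^{(i)}$ lies in $[0,2)\cap|H|^{-1}\mathbb Z$. So there are
finitely many signatures, and we fix one. This fixes the integers
$d_j^{(i)}$.

The operator $\C$ is bijective on $kV$, and the $\chi_i$ are distinct.
Hence $\C\omega_{i+1}=c_i\omega_i$ with $c_i\in k^\times$. Put
\[
  \eta_i=\frac{\diff x}{x(x-1)N_i}.
\]
Then $\omega_{i+1}=g_i^p\eta_i$, so
$\C\eta_i=c_i\,\diff x/(x(x-1))$. It follows that $\res_0\eta_i\ne0$
and that
\begin{equation}\label{res}
  \res_{\tau_j}\eta_i=0\qquad(j\in\Bn,\ i\in\mathbb Z/s).
\end{equation}
These conditions are unaffected by scaling $N_i$, so we now take
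$N_i=\prod_{\tau_j\neq\infty}(x-\tau_j)^{d_j^{(i)}}$. Then \eqref{res}
defines a closed $\FF_p$-subscheme $\Sigma$ of the space of tuples
$(\tau_j)_{j\in\Bn}$ of distinct points of
$\PP^1\setminus\{0,1,\infty\}$.

We claim that the tangent space of $\Sigma_k$ at a tuple coming from a
special datum is zero. Let $(\delta_j)$ be a tangent vector. Fix $i$,
drop it from the notation, and put $n=\deg N<p$. The derivative of
$\eta$ in the direction $(\delta_j)$ is
\[
  \dot\eta=\eta\sum_{j\in\Bn}\frac{d_j\delta_j}{x-\tau_j}.
\]
Differentiating the partial fraction expansion of $\eta$ shows that the
residues of $\dot\eta$ are the derivatives of those of $\eta$. So they
vanish at the new points. Choose $c\in k$ such that
$\rho=\dot\eta-c\eta$ has residue zero at $0$. At $\infty$ the form
$\rho$ has order at least $n$. By the residue theorem its residue at
$1$ vanishes too.

Thus $\rho$ has no residues, and its pole at a finite $\tau_j$ has
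order at most $d_j+1\le p$. We can therefore integrate its partial
fraction expansion term by term. This gives $\rho=\diff f$, with
$Nf\in k[x]$ and $f(\infty)=0$. If $f\ne0$, its order $e$ at $\infty$
satisfies $1\le e\le n<p$. Then $\diff f$ has order $e-1<n$ at
$\infty$, a contradiction. So $\dot\eta=c\eta$, which forces
$d_j\delta_j=0$ for all $j\in\Bn$. This holds for every $i$, and Lemma
\ref{numerics}(iii) gives $\delta_j=0$, as claimed.

The tuples which occur are therefore isolated points of $\Sigma_k$.
They are finite in number and rational over $\bar\FF_p$. Fix one of
them. Over any algebraically closed field of characteristic $p$, the
prime-to-$p$ fundamental group of $\PP^1$ minus $|B|$ points is the
prime-to-$p$ completion of a free group of rank $|B|-1$
\cite[XIII, 2.12]{SGA1}. So there are finitely many possible $H$-covers
$Z$, all defined over $\bar\FF_p$. On each of them the signature
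determines the divisor of $\omega_i$, since $\alpha_\tau^{(i)}=0$ at
noncritical points. Hence it determines the line $k\omega_i$, and we
may take $\omega_i$, and so $c_i$, over $\bar\FF_p$. Finally, $V$ is
the set of fixed points of $\C$ in $\bigoplus k\omega_i$. It consists
of the forms $\sum b_i\omega_i$ with $b_i^p=c_i^pb_{i+1}$ for all $i$,
and these equations force $b_i\in\bar\FF_p$. So $V$ is determined as
well, and $(Z,V)$ is defined over a finite field.
\end{proof}

\appendix

\section{Three counterexamples}

Let $\Def(\Yd_j,G)^\dagger$ be the image of $\Def(Y,G)$ in
$\Def(\Yd_j,G)$. Theorem 5.11 of \cite{W} asserts, for all $s$, that
these functors have the hulls listed in Theorem \ref{locglob}(ii), and
that $\Phi$ is an isomorphism onto their product. Proposition 5.15 of
\cite{W} asserts that $T_j$ is a unit multiple of $t_j$ modulo $p$. We
show that each of these three assertions fails.

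\subsection{The morphism $\Phi$ is not injective}

Take any special datum with a new point $\tau_j$, for instance one of
the two below. Let $R'=W[e]/(p^2,e^2)$, $\epsilon=pe$ and
$R=R'/\epsilon R'$. Choose lifts $Y',Y''$ of a deformation $Y_R$ with
$\delta_j=1$ and all other $\delta_l=0$. They are distinct in
$\Def(Y,G)(R')$. By Proposition \ref{key}, their completions at
$\tau_l$ are isomorphic for $l\ne j$, and
$\Delta_j(\Yd'_j,\Yd''_j)=\kappa$.

Since $e\m_R=0$, multiplication by $1+e\kappa(\phi)$ in degree $\phi$
is an equivariant automorphism $\gamma$ of $\Yd_{j,R}$, trivial on
$\Yd_j$. Change the identification of $\Yd'_j\otimes R$ with
$\Yd_{j,R}$ by $\gamma$. The result is a lift $\Yd^\gamma$ with power
map
\[
  P'(\gamma y)=P'(y)\,(1+e\kappa(\phi))^p
              =P'(y)\,(1+\epsilon\kappa(\phi)).
\]
So $\Yd^\gamma\cong\Yd''_j$. But as a deformation of $\Yd_j$, the
scheme $\Yd^\gamma$ is just $\Yd'_j$. Hence $\Phi(Y')=\Phi(Y'')$.

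\subsection{The local images for $s>1$}

Let $p=3$, $Z=\PP^1$, $x=z^4$ and $H=\mu_4(k)$. For $i=0,1$ put
\[
  \omega_i=\sum_{\zeta\in\FF_9^\times}\zeta^{3^i}\dlog(z-\zeta)
          =\frac{z^{3^i-1}\,\diff z}{1-z^8},
\]
and let $V=\{c\,\omega_0+c^3\omega_1\mid c\in\FF_9\}$. The signature is
$(\frac14,\frac34)$ at $x=0$, $(0,0)$ at $x=\pm1$, and
$(\frac74,\frac54)$ at $x=\infty$. So the datum is special, with $s=2$.
(Here and in the next example $x$ is not normalized.)

Let $R=k[t]/(t^3)$ and $w=(1+t)z$. Put $w_\zeta=z$ if $\zeta^4=1$, and
$w_\zeta=w$ otherwise. By Theorem \ref{lifting} there is a deformation
$Y_R$ over $Z_R=\PP^1_R$ whose branch divisor consists of the sections
$w_\zeta=\zeta$. Consider the forms $\tilde\phi=\dlog(y^p)$ as in
\S\ref{rigidity}, but with differentials taken over $k$ instead of $R$.
The difference
\[
  \tilde\phi-\sum_\zeta\res_\zeta(\phi)\,\dlog(w_\zeta-\zeta)
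\]
is regular on $\PP^1_R$, so it lies in $\Omega_{R/k}=R\,\diff t$. It is
additive and $H$-equivariant in $\phi$. Since $V$ has no nonzero
quotient with trivial action, it is zero. Extending $k$-linearly, we
find
\[
  \tilde\omega_0=\frac{\diff z}{z^4-1}-\frac{\diff w}{w^4+1},\qquad
  \tilde\omega_1=\frac{z^2\diff z}{z^4-1}-\frac{w^2\diff w}{w^4+1},
\]
and therefore
\[
  \tilde\omega_0\wedge\tilde\omega_1
   =-\frac{(2t+t^2)\,z^3}{(z^4-1)(w^4+1)}\;\diff z\wedge\diff t\ne0.
\]
If the completion of $Y_R$ at some $\tau_j$ were trivial, both forms
would be pulled back from $\Zd_j$ there, and their wedge product would
vanish. So $\Def(\Yd_j,G)^\dagger(R)$ has more than one element for
every $j$. In particular, for $j\in B_0$ this functor has no versal
deformation over $W$.

\subsection{The coordinates $t_j$ and $T_j$}

Let $p\ge5$, $x=z^2$, $u=(1+z^3)/(1-z^3)$ and $V=\FF_p\,\diff u/u$.
This datum is special, with $s=1$. The points $x^3=1$ are wild, and
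$x=0,\infty$ are new with $\sigma=\frac32$. Let $j$ be the index of
$x=\infty$. Over $R=k[t]/(t^3)$, replace $z^3$ by $z^3+tz$ in the
equation $y^p=u$, using $1/y$ near the poles of $u$. With the
involution $(z,y)\mapsto(-z,1/y)$, this defines a deformation $Y_R$,
and hence a map $\Rt\to R$.

The substitution $z'=z(1+tz^{-2})^{1/3}$ shows that $\Yd_{j,R}$ is
trivial. Let $b\in R$ be the image of $t_j$. By our construction of the
hull, the global deformation which moves only $\tau_j$, by $b$, has
trivial completion at $\tau_j$. It is therefore $j$-special, and Lemma
\ref{infrigid} gives $b=0$. Another choice of hull changes $t_j$ only
by a unit modulo $p$, so it leads to the same conclusion.

The wild branch points of $Y_R$ are the roots of $x(x+t)^2-1$. If $T_j$
also mapped to $0$, an affine substitution would carry them to the
roots of $x^3-1$. Then $x(x+t)^2-1=(x+\beta)^3-c$ for some
$\beta,c\in R$. This gives $3\beta=2t$ and $3\beta^2=t^2$, hence
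$t^2=0$, which is false. So $T_j\notin(p,t_j)$.

\end{document}
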